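\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\smallskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}

\begin{document}
\title[Harmonic measure and Makienko's conjecture]{The support of harmonic measure and Makienko's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Makienko's conjecture on buried points for every rational function which has neither a critical orbit dense in the Julia set nor a solenoid in its postcritical set. The proof rests on a structure theorem valid for all rational functions: the part of the Julia set where pullbacks of disks fail to shrink consists of periodic continua and solenoids.
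\end{abstract}

\maketitle

\section{Introduction}

The Julia set $J(f)$ of a rational function $f$ of degree $d>1$ carries the balanced measure $\mu_f$, whose support is $J(f)$. It also carries the harmonic measure $\nu_D$ of each Fatou component $D$, whose support is $\partial D$ for any choice of pole. By the theorem of Lopes \cite{Lopes}, as extended by Okuyama and Stawiska \cite{OS}, the equality $\mu_f=\nu_D$ for an invariant $D$ forces $f$ to be conjugate to a polynomial (see also Lalley \cite{Lalley}). Here we ask what follows when the two measures merely have the same support.

A point of $J(f)$ is \emph{buried} if it lies on the boundary of no Fatou component. The postcritical set $P(f)$ is the closure of the union of the orbits of the critical values. By a \emph{solenoid} we mean a compact set $S\subset J(f)$ with $f(S)\subset S$ such that the induced map on the space of components of $S$ is conjugate to an odometer, that is, to the addition of $1$ on an infinite group $\varprojlim\bZ/s_n\bZ$.

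\begin{mainth}\label{th:main}
Let $f$ be a rational function of degree $d>1$ with $J(f)\ne\bP^1$. Assume that
\begin{itemize}
\item[(A)] no critical orbit is dense in $J(f)$, and
\item[(B)] each solenoid in $P(f)$, if there is any, is covered by finitely many proper subcontinua of $J(f)$.
\end{itemize}
Then the four conditions below are equivalent.
\begin{enumerate}
\item $f^2$ has a completely invariant Fatou component.\label{i:inv}
\item $\supp\nu_D=\supp\mu_f$ for some Fatou component $D$.\label{i:supp}
\item $\mu_f(\partial D)>0$ for some Fatou component $D$.\label{i:mass}
\item $J(f)$ has no buried point.\label{i:bur}
\end{enumerate}
\end{mainth}

The equivalence of (\ref{i:inv}) and (\ref{i:bur}) for all $f$ is Makienko's conjecture (see \cite{EL,CMMR}), the counterpart of Abikoff's theorem on residual limit sets of Kleinian groups. Morosawa \cite{Morosawa} proved it for hyperbolic $f$, and Qiao \cite{Qiao} for Julia sets which are disconnected or locally connected. Curry, Mayer, Meddaugh and Rogers \cite{CMMR} showed that the Julia set of a counterexample must be an indecomposable continuum. Their theorem is our starting point.

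Theorem \ref{th:main} assumes neither local connectivity nor expansion along critical orbits. It allows Cremer points, Siegel disks and any number of recurrent critical points. Condition (B) holds when $P(f)\cap J(f)$ is covered by finitely many proper subcontinua. In particular, a solenoid lying in a cycle of small Julia sets is no obstacle. We do not settle the conjecture in full. What we show is that a counterexample must have either a critical orbit dense in $J(f)$ or a solenoid which lies in no such cycle.

Call $x\in J(f)$ \emph{shrinking} if it has a neighborhood $B$ such that the largest diameter of a component of $f^{-n}(B)$ tends to $0$. Let $Z(f)$ be the set of points of $J(f)$ which are not shrinking. Ma\~n\'e \cite{Mane} showed that such a point is parabolic or is a limit point of the orbit of a recurrent critical point. Our second theorem describes the dynamics on $Z(f)$, with no hypothesis on $f$.

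\begin{mainth}\label{th:Z}
Let $f$ be a rational function of degree $d>1$. For every partition of $Z(f)$ into finitely many compact sets, some iterate of $f$ maps each of these sets into itself. Consequently, every component of $Z(f)$ is either mapped into itself by an iterate of $f$ or is a component of a solenoid contained in $Z(f)$.
\end{mainth}

For non-renormalizable polynomials, shrinking is known through Yoccoz puzzles and the Kahn--Lyubich covering lemma \cite{KL,KvS,QY}; Zeng \cite{Zeng} uses the same tools for rational functions with an infinitely connected Fatou component. For a general rational function no puzzle is available, and we use none. Instead we bound the hyperbolic area of return domains by the Gauss--Bonnet formula, and deduce that the degeneration of a pullback is replaced by its square root at each return. Counting hyperbolic area along disjoint iterates is an idea from the new proofs of the absence of wandering domains \cite{Ye,PRW}, applied to Julia sets in \cite{Petersen,Lim}. The square root gain is in the spirit of \cite{KL}. To derive Theorem \ref{th:main}, we study extremal branches of a geometric coding tree in the sense of Przytycki \cite{Przytycki}.

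\begin{notation}
We write $J$ and $Z$ for $J(f)$ and $Z(f)$. Distances, diameters and disks $B(x,r)$ are spherical unless stated otherwise, and $\area\bP^1=4\pi$. A \emph{pullback of order $n$} of a set $A$ is a component of $f^{-n}(A)$. Points count as continua. The unit disk is $\bD$, and $\bT=\partial\bD$.
\end{notation}

\section{Pullbacks, words and composants}\label{sec:facts}

\head{Pullbacks.}
For background see \cite{Milnor}. For fixed $n$, the pullbacks of order $n$ of small sets are uniformly small. The set $Z$ is compact and $f(Z)\subset Z$. Moreover $Z\subset P(f)$, since univalent inverse branches on a disk centered in $J$ shrink on compact subsets.

For each $r>0$ and all large $l$, we have $f^l(B(x,r))\supset J$ for every $x\in J$. Together with the Koebe distortion theorem, this gives the following.

\begin{lemma}\label{lem:koebe}
For each $R>0$ there is a sequence $\epsilon_l(R)$ decreasing to $0$ with the following property. Let $V$ be a simply connected domain in a hemisphere, with $J\not\subset f^l(V)$, and let $x\in V\cap J$. Then the hyperbolic disk of radius $R$ about $x$ in $V$ has spherical diameter at most $\epsilon_l(R)$.
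\end{lemma}

We use two more standard facts. The first is \cite[Lemma 2.2]{CJY}.

\begin{lemma}\label{lem:cjy}
Under a proper holomorphic map $\bD\to\bD$ of degree at most $q$, each component of the preimage of a hyperbolic disk of radius $R$ has hyperbolic diameter bounded in terms of $q$ and $R$.
\end{lemma}

The second is the length--area inequality. Let $\chi$ be holomorphic, and for $t$ in an interval let $\Gamma_t$ be a system of curves mapped by $\chi$ at most $q$-to-one into $\{|\zeta|=t\}$. Then, in any conformal metric,
\begin{equation}\label{eq:la}
\int\operatorname{length}(\Gamma_t)^2\,\frac{\rd t}{t}\le 2\pi q\,\area\Bigl(\bigcup_t\Gamma_t\Bigr).
\end{equation}

\head{Markers.}
A \emph{marker} is a word of length $i\ge3$, in a finite alphabet, which has no period $\le i/3$. Two occurrences of it in any word start more than $i/3$ places apart.

\begin{lemma}\label{lem:word}
An infinite word containing no marker of length $i$ is periodic, with period at most $i/3$.
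\end{lemma}

\begin{proof}
Let $p,p'\le i/3$ be the least periods of two consecutive subwords of length $i$. Their overlap has length $i-1\ge p+p'$, so it has period $\gcd(p,p')$ by the theorem of Fine and Wilf \cite{FW}. Both subwords then have this period, whence $p=p'$.
\end{proof}

\head{Composants.}
We use the main theorem of \cite{CMMR}: \emph{if $J$ has no buried point and $f^2$ has no completely invariant Fatou component, then $J$ is an indecomposable continuum}. This means that $J$ is a continuum which is not the union of two proper subcontinua.

In that case every proper subcontinuum of $J$ is nowhere dense in $J$. Write $x\sim y$ if $x$ and $y$ lie in a common proper subcontinuum. This is an equivalence relation, and its classes, the composants, are dense in $J$ (see \cite{Nadler}). Off a finite set, $f|J$ is a local homeomorphism, so by Baire's theorem it maps nowhere dense compact sets to nowhere dense sets. Hence $f$ maps proper subcontinua to proper subcontinua and respects $\sim$.

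\section{A proof of Theorem \ref{th:Z}}

Fix a partition of $Z$ into at least two non-empty compact sets. Choose $\delta_1>0$ so that these sets are more than $10\delta_1$ apart. The \emph{symbol} of a point within $4\delta_1$ of $Z$ is the nearest set of the partition. A point whose whole orbit stays within $4\delta_1$ of $Z$ has an \emph{itinerary}, the sequence of symbols along that orbit.

Choose $\delta\in(0,\delta_1/3)$ so that each disk of radius $3\delta$ contains at most one critical value, and its pullbacks of order one have diameter less than $\delta_1$. Let $V$ be a simply connected domain in such a disk, and $V'$ a pullback of $V$ of order one. Then $V'$ is simply connected, as is each component of its intersection with a disk of radius at most $3\delta$. Also $f$ is injective on $V'$ unless $V$ contains a critical value. Put
\[
q:=d^{14(d-1)},\qquad\text{and fix }\tau\in(0,1/4)\text{ with }\quad\delta^2\log\frac1{4\tau}>56\pi^2dq.
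\]
In this section, ``bounded'' and $O(\cdot)$ refer to constants depending only on $f$ and these choices, unless stated otherwise.

An \emph{orbit near $Z$} is a sequence $(x_n)_{n\le n_1}$ in $J$ with $f(x_n)=x_{n-1}$ and $\dist(x_n,Z)<\delta$ for all $n$. Thus increasing $n$ means pulling back. Given a marker $u$ of length $i$, call $n$ \emph{marked} if the itinerary of $x_n$ begins with $u$. For marked $n$, let $\Omega_n$ be the component containing $x_n$ of
\[
\bigcap_{j=0}^{i}f^{-j}\bigl(B(x_{n-j},3\delta)\bigr).
\]
By the remarks above, $\Omega_n$ is simply connected. For $z\in\Omega_n$, let $\Delta(z,t)$ be the image of $\{|\zeta|<t\}$ under a Riemann map $(\bD,0)\to(\Omega_n,z)$. These are the disks of the pseudo-hyperbolic metric of $\Omega_n$. For $T\subset\Omega_n$, let $N_n(T)$ be the largest cardinality of a subset of $T$ which is $\tau$-separated in this metric.

The point of the next lemma is that its constant does not depend on the marker.

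\begin{lemma}\label{lem:root}
There is a constant $C\ge1$ with the following property. Consider an orbit near $Z$ and a marker of length $i$. Let $n$ be marked, and let $n'\ge n$ be such that no time in $[n+2i,n')$ is marked. For $n\le m\le n'$, let $T_m\ni x_m$ be connected sets, with $f(T_m)\subset T_{m-1}$ and $\diam T_m<\delta$ when $m>n$. Suppose that $T_n\subset\Omega_n$ and $N_n(T_n)\le N$. Then
\begin{equation}\label{eq:size}
\diam T_m\le\epsilon_{m-n+i}(CN)\qquad(n\le m\le n').
\end{equation}
If moreover $n'$ is marked and $n'\ge n+2i$, then $T_{n'}\subset\Omega_{n'}$ and
\begin{equation}\label{eq:root}
N_{n'}(T_{n'})\le C\sqrt N.
\end{equation}
\end{lemma}

\begin{proof}
For $n\le m\le n'$, let $E_m$ be the set of $z$ with $\dist(f^j(z),x_{m-j})\le2\delta_1$ for $0\le j\le m-n+i$. If $E_m$ meets $E_{m'}$ and $m<m'$, a comparison of symbols shows that $n+(m'-m)$ is marked. At most $7$ times in $[n,n']$ are marked, so
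\begin{equation}\label{eq:mult}
\text{each point lies in at most $7$ of the sets $E_m$.}
\end{equation}

Put $V_n:=\Omega_n$. For $m>n$, let $V_m$ be the component of $B(x_m,2\delta)\cap f^{-1}(V_{m-1})$ containing $x_m$. Then $V_m$ is simply connected and $T_m\subset V_m\subset E_m$. By \eqref{eq:mult}, at most $7(2d-2)$ of the $V_m$ contain a critical value. Hence all the maps $f^{m'-m}:V_{m'}\to V_m$ are at most $q$-to-one. They need not be proper, and the first claim makes up for this.

\begin{claim}\label{cl:wolff}
For $z\in T_m$, the pullback of order $m-n$ of $\Delta(f^{m-n}(z),4\tau)$ which contains $z$ lies in $V_m$.
\end{claim}

For $4\tau\le t<1$ and $0\le j\le m-n$, let $P_j(t)$ be the pullback of order $j$ of $\Delta(f^{m-n}(z),t)$ containing $f^{m-n-j}(z)$. As long as $P_1(t),\dots,P_j(t)$ have diameter less than $\delta$, we have $P_j(t)\subset V_{n+j}$. So if the claim fails, then for every $t$ there is a first $j(t)\ge1$ with $\diam P_{j(t)}(t)\ge\delta$. The function $j(t)$ is monotone.

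The domain $P_{j(t)}(t)$ is simply connected and has diameter less than $\delta_1$, and $f^{j(t)}$ has degree at most $dq$ on it. Its boundary lies in $E_{n+j(t)}$ and has length at least $\delta$. Apply \eqref{eq:la} to these boundaries on each interval where $j(t)$ is constant, and add up. By \eqref{eq:mult},
\[
\delta^2\log\frac1{4\tau}\le2\pi dq\cdot7\cdot4\pi,
\]
contrary to the choice of $\tau$. This proves Claim \ref{cl:wolff}.

\smallskip
Let $\{z_a\}$ be a maximal $\tau$-separated subset of $T_n$. It has at most $N$ points, and the disks $\Delta(z_a,\tau)$ cover $T_n$. By Claim \ref{cl:wolff} and the triangle inequality, each pullback of order $m-n$ of $\Delta(z_a,2\tau)$ which meets $T_m$ lies in $V_m$. For each $a$, these pullbacks are simply connected and their degrees add up to at most $q$. By Lemma \ref{lem:cjy}, the connected set $T_m$ is therefore covered by at most $qN$ open sets of bounded hyperbolic diameter in $V_m$. Since $f^{m-n+i}(V_m)$ lies in a disk of radius $3\delta$, Lemma \ref{lem:koebe} gives \eqref{eq:size}.

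From now on let $n'\ge n+2i$ be marked. Then $T_{n'}\subset V_{n'}\subset\Omega_{n'}$.

\begin{claim}\label{cl:area}
The area of $V_{n'}$ in the hyperbolic metric of $\Omega_{n'}$ is bounded.
\end{claim}

Fix, once and for all, a finite set $X_0$ of at least three points with $f(X_0)\subset X_0$. Let $X$ be the union of $X_0$ with the critical values of $f^{2i}$, and let $\rho$ be the hyperbolic metric of $\bP^1\setminus X$. Its total area is $2\pi(\#X-2)=O(i)$. By \eqref{eq:mult}, there is $l\in[i,2i]$ for which $V_{n'-l}$ has bounded $\rho$-area.

Let $z\in V_{n'}$ with $f^l(z)\notin X$. There is a holomorphic map $\psi:(\bD,0)\to(\bP^1,z)$ such that $f^l\circ\psi$ is a universal covering of $\bP^1\setminus X$. The maps $f^j\circ\psi$, $0\le j\le l$, omit $X_0$. By Montel's theorem there is $r>0$, depending only on $X_0$ and $\delta$, such that each of them sends $r\bD$ to a set of diameter less than $\delta$. Hence $\psi(r\bD)\subset\Omega_{n'}$. By the Schwarz lemma, the hyperbolic metric of $\Omega_{n'}$ is at most $r^{-1}(f^l)^*\rho$ at $z$. As $f^l:V_{n'}\to V_{n'-l}$ is at most $q$-to-one, Claim \ref{cl:area} follows.

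\smallskip
For the rest of the proof, lengths, diameters and areas are hyperbolic in $\Omega_{n'}$. Let $G_a\subset V_{n'}$ be the union of the pullbacks of order $n'-n$ of $\Delta(z_a,2\tau)$ which meet $T_{n'}$. The disks $\Delta(z_a,2\tau)$ have bounded overlap, so $\sum_a\area G_a=O(1)$ by Claim \ref{cl:area}. By \eqref{eq:la}, there is $t_a\in(\tau,2\tau)$ such that the preimage of $\partial\Delta(z_a,t_a)$ in $G_a$ has length $O(\sqrt{\area G_a})$.

The pullbacks of the disks $\Delta(z_a,t_a)$ in the sets $G_a$ form a cover of $T_{n'}$ by topological disks. Each has bounded diameter, and by the Cauchy--Schwarz inequality the sum of their diameters is $O(\sqrt N)$.

Take a $\tau$-separated subset of $T_{n'}$ with at least two points, and the disjoint disks $\Delta(y,\tau/2)$ about its points. The connected set $T_{n'}$ leaves each of these disks. So the members of the cover which meet a given one have total diameter at least $\tau/2$. Each member of the cover meets a bounded number of these disks, and \eqref{eq:root} follows.
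\end{proof}

\head{Choice of constants.}
Let $Q:=\{z\in J;\dist(z,Z)\ge\delta\}$. By compactness there is $r_0\in(0,\delta)$ such that the pullbacks of the disks $B(z,r_0)$, $z\in Q$, shrink uniformly as their order grows. Choose $\epsilon_*\in(0,\delta)$ so that pullbacks of order one of sets of diameter at most $\epsilon_*$ have diameter less than $r_0$.

Put $L_0:=C^2$. A connected set $T\subset\Omega_n$ with $N_n(T)\le L_0$ has hyperbolic diameter less than a constant $R$. Let $L_1\ge L_0$ be an upper bound for $N_n$ on hyperbolic disks of radius $R+1$. Fix $i\ge3$ so large that $\epsilon_i(CL_1)\le\epsilon_*$, and that every critical value with a periodic itinerary has an itinerary of period at most $i/3$.

Starting from a marked time, we define the \emph{selected} times by passing repeatedly from $n$ to the first marked time $n'\ge n+2i$.

\begin{lemma}\label{lem:stable}
For a marker of this length $i$, let $n$ be a marked time of an orbit near $Z$. Let $T_n\subset\Omega_n$ be a domain containing $x_n$ with $N_n(T_n)\le L$, where $L\in\{L_0,L_1\}$. Then its pullbacks $T_m\ni x_m$ along the orbit have diameter at most $\epsilon_*$, and $N_m(T_m)\le L$ at all selected times $m$.
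\end{lemma}

\begin{proof}
Use induction on $m$. If $\diam T_{m-1}\le\epsilon_*$, then $\diam T_m<\delta$. So Lemma \ref{lem:root} applies from the last selected time before $m$ up to $m$. It gives both assertions, since $C\sqrt L\le L$.
\end{proof}

\head{The end of the proof.}
We show that no itinerary of a point of $Z$ contains a marker of length $i$. Otherwise, since $f(Z)\subset Z$, some $x_0\in Z$ has an itinerary beginning with such a marker $u$. Put $x_{-j}:=f^j(x_0)$ and $T_0:=\Delta(x_0,\tau/2)\subset\Omega_0$. For a backward orbit $x_0,x_1,\dots$, let $T_n\ni x_n$ be the pullbacks of $T_0$. Let $e\le\infty$ be the first time with $x_e\in Q$. By Lemma \ref{lem:stable}, $\diam T_n\le\epsilon_*$ for $n<e$.

\begin{claim}\label{cl:zero}
As $n\to\infty$, $\diam T_n\to0$ uniformly over the backward orbits with $e>n$.
\end{claim}

\begin{proof}
Suppose that $\diam T_n$ stays away from $0$ along a sequence of such orbits and times $n\to\infty$. We may assume that the itineraries of the $x_n$ converge to an infinite word $b$. Replacing $n$ by $n-j_0$ for a fixed $j_0$, we may also assume that $b$ is either periodic or not eventually periodic.

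\emph{Suppose that $b$ is not eventually periodic.} By Lemma \ref{lem:word}, for each $i'\ge3$ some marker of length $i'$ occurs infinitely often in $b$. Use this marker in place of $u$. Since $f$ is Lipschitz and all the $T_m$ have diameter less than $\delta$, at a marked time $m\ge i'$ the domain $\Omega_m$ contains a neighborhood of $T_m$ of radius depending only on $i'$. So $N_m(T_m)$ is bounded in terms of $i'$.

Far along our sequence, there are as many selected times as we please between such an $m$ and $n$. By \eqref{eq:root}, the value of $N$ at the last of them is at most $2L_0$. Then \eqref{eq:size} gives $\diam T_n\le\epsilon_{i'}(2CL_0)$, which is a contradiction for large $i'$.

\emph{Suppose that $b$ is periodic and does not contain $u$.} Then the last selected time $m\le n$ satisfies $n-m\to\infty$, and \eqref{eq:size} again gives a contradiction.

\emph{Suppose that $b$ is periodic and contains $u$.} Its least period then exceeds $i/3$, so no shift of $b$ is the itinerary of a critical value. Hence there is $l_0$ such that no critical value follows a shift of $b$ for $l_0$ steps.

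We can choose selected times $m$ with $n-m\to\infty$ such that the symbols of $x_n,\dots,x_m$ form an initial part of $b$. Let $T_m^+$ be the hyperbolic disk of radius $R+1$ about $x_m$ in $\Omega_m$. The set $T_m$ lies in the concentric disk of radius $R$. By Lemma \ref{lem:stable}, the pullbacks $T^+_j\ni x_j$, $m\le j\le n$, have diameter at most $\epsilon_*$. So they are simply connected, and contain no critical value when $j\ge m+l_0$. Thus $f^{n-m}:T_n^+\to T_m^+$ has degree at most $d^{l_0}$. By Lemmas \ref{lem:cjy} and \ref{lem:koebe}, $\diam T_n\to0$, a contradiction once more.
\end{proof}

If $e\le n$, then $T_e\subset B(x_e,r_0)$, so $T_n$ is small when $n-e$ is large. When $n-e$ is bounded and $n$ is large, $T_n$ is small by Claim \ref{cl:zero} applied to $T_{e-1}$. Every pullback of $T_0$ contains a preimage of $x_0$, so $x_0$ is shrinking. This contradicts $x_0\in Z$.

By Lemma \ref{lem:word}, all itineraries of points of $Z$ are periodic with period at most $i/3$. This is the first assertion of the theorem.

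For the second, take successively finer partitions which separate any two components of $Z$. The itineraries of a given component have least periods $s_1\mid s_2\mid\cdots$. If these are bounded, an iterate maps the component into itself. If not, the itineraries conjugate its orbit closure in the space of components to the odometer $\varprojlim\bZ/s_n\bZ$. \qed

\section{A proof of Theorem \ref{th:main}}

The boundary of a completely invariant Fatou component is $J$. So (\ref{i:inv}) implies (\ref{i:supp}), which clearly implies (\ref{i:mass}). Suppose (\ref{i:mass}) holds. By Sullivan's theorem and the invariance of $\mu_f$, some periodic component $U$ has $\mu_f(\partial U)>0$. As $\mu_f$ is mixing, $\mu_f(\partial U)=1$. Hence $\partial U=J$, and (\ref{i:bur}) holds.

It remains to derive a contradiction when (\ref{i:bur}) holds and (\ref{i:inv}) fails. In that case $J$ is an indecomposable continuum. By Baire's theorem, the boundary of some Fatou component has interior in $J$. Its images under high iterates equal $J$, so there is a periodic component $U$ with $\partial U=J$.

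By (A) and the classification of Fatou components, the closure of each critical orbit meets $J$ in a proper closed forward invariant subset. Such a subset is nowhere dense in $J$. Since $Z\subset P(f)$, we get
\begin{equation}\label{eq:H1}
Z\ne J.
\end{equation}
Next we check that
\begin{equation}\label{eq:H2}
\text{for each $z\in Z$ there is $s\ge1$ with $f^s(z)\sim z$.}
\end{equation}
The component $K$ of $Z$ containing $z$ is a proper subcontinuum, so this is clear if an iterate maps $K$ into itself. Otherwise, by Theorem \ref{th:Z}, $K$ is a component of a solenoid, and so has an infinite backward orbit of components of that solenoid. By (B), two of these lie in one composant, and \eqref{eq:H2} follows on applying an iterate of $f$. Hypotheses (A) and (B) enter the proof only through \eqref{eq:H1} and \eqref{eq:H2}.

The component $U$ is simply connected. The boundary of a Siegel disk lies in $Z$, since pullbacks of arcs of invariant circles do not shrink. So $U$ is an attracting or parabolic basin. Passing to an iterate, we assume $f(U)=U$.

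\head{A coding tree.}
Let $\varphi:\bD\to U$ be a Riemann map. Then $g:=\varphi^{-1}\circ f\circ\varphi$ is a Blaschke product of degree $k\ge2$ whose Julia set is $\bT$. (In the parabolic case this holds because the hyperbolic distance between consecutive points of an orbit tends to $0$; cf.\ \cite{DM}.) We identify $\bT$ with $\bR/\bZ$ by a homeomorphism conjugating $g$ to $\theta\mapsto k\theta$, with the parabolic point, if there is one, at $0$. Then $P(g)\cap\bT\subset\{0\}$.

Let $I:=[k^{-2},1-k^{-2}]\subset\bT$. Let $\Omega$ be a thin simply connected neighborhood of $I$, with $\Omega\cap\bD$ connected and $\overline\Omega\cap P(g)=\emptyset$. For a word $w=w_1\cdots w_n$ in the letters $0,\dots,k-1$, let $h_w$ be the branch of $g^{-n}$ on $\Omega$ with
\[
h_w(\theta)=\sum_{j=1}^nw_jk^{-j}+k^{-n}\theta\qquad(\theta\in I).
\]
The diameter of $h_w(\Omega)$ tends to $0$ uniformly as the length $|w|$ grows. Choose $z_0\in\Omega\cap\bD$ so close to the point $1/2$ of $I$ that $h_a(z_0)\in\Omega$ and $h_w(h_a(z_0))=h_{wa}(z_0)$ for all letters $a$ and all words $w$. Join $z_0$ to $h_a(z_0)$ by a path $\gamma_a$ in $\Omega\cap\bD$.

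For a finite or infinite word $w$, the \emph{branch} $R_w$ is the path in $U$ formed by the successive edges
\[
\varphi(\gamma_{w_1}),\quad\varphi(h_{w_1}(\gamma_{w_2})),\quad\varphi(h_{w_1w_2}(\gamma_{w_3})),\quad\dots.
\]
The \emph{tree} is the union of all branches. A \emph{lift of order $n$} will always mean a lift by $f^n$ inside $U$. The lifts of $R_w$ of order $n$ are the terminal parts of the branches $R_{vw}$ with $|v|=n$.

For a compact set $E\subset\Omega\cap\bD$, the sets $\varphi(h_w(E))$ have bounded hyperbolic diameter in $U$ and approach $J$ as $|w|\to\infty$. So their spherical diameters tend to $0$. In particular, edges of high order are small and close to $J$, and every point of the tree has a neighborhood whose lifts shrink uniformly.

Every point of $J$ is a limit of vertices $\varphi(h_w(z_0))$. Indeed, all but countably many $\theta\in\bT$ satisfy $g^n(\theta)\in I$ infinitely often. By the Koebe theorem, the corresponding points $h_w(z_0)$ tend to $\theta$ non-tangentially. The non-tangential limits of $\varphi$ at such points $\theta$ are dense in $\supp\nu_U=J$.

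Let $\sigma$ be the shift. For an infinite word $w$, the path $\varphi^{-1}(R_w)$ converges to $\theta(w):=\sum w_jk^{-j}\in\bT$. The accumulation set $A_w$ of $R_w$ is a subcontinuum of $J$, and $f(A_w)=A_{\sigma w}$. We say that $w$ is \emph{attached} to $z\in J$ if $A_w\cup\{z\}$ lies in a proper subcontinuum of $J$.

\begin{lemma}\label{lem:sep}
If $w$ and $w'$ are attached to points of the same composant, then $\theta(w)=\theta(w')$. A word attached to a point of $Z$ is periodic.
\end{lemma}

\begin{proof}
Some proper subcontinuum $K$ contains $A_w\cup A_{w'}$. If $\theta(w)\ne\theta(w')$, then $R_w\cup R_{w'}$ contains the image $\alpha$ of a crosscut of $\bD$ joining these two points. Let $G$ be the component of $\bP^1\setminus K$ containing $U$. It is simply connected and contains $J\setminus K$. The curve $\alpha$ is a properly embedded line in $G$, so it divides $G$ into two domains $G_1,G_2$. Each $G_j$ contains one component $U_j$ of $U\setminus\alpha$.

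The sets $K\cup(J\cap G_j)$ are continua \cite[Proposition 6.3]{Nadler}, and their union is $J$. By indecomposability we may assume $J\cap G_2=\emptyset$, so that $\overline{U_2}\cap J\subset K$. But $\varphi^{-1}(U_2)$ borders an arc of $\bT$. So for some $n$ the set $f^n(U_2)$ contains all points of $U$ close to $J$. Hence $J=\partial U\subset f^n(K)$, which is impossible.

If $w$ is attached to $z\in Z$, then $\sigma^sw$ is attached to $f^s(z)$. By \eqref{eq:H2} and the first part, $k^s\theta(w)=\theta(w)$ for some $s\ge1$. Every expansion in base $k$ of a periodic point of $\theta\mapsto k\theta$ is periodic.
\end{proof}

\head{Crossings.}
By \eqref{eq:H1}, there are concentric disks $B_1\Subset B_2$, centered in $J$, such that $J\not\subset\overline{B_2}$ and the pullbacks of $\overline{B_2}$ shrink. A \emph{crossing} is a path in $\overline{B_2}$ which meets both $\overline{B_1}$ and $\partial B_2$. For a finite word $w$, let $\kappa(w)$ be the largest number of non-overlapping subpaths of $R_w$ which are crossings.

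\begin{lemma}\label{lem:limit}
Suppose that finite words $w^n$ converge to an infinite word $w$, that $\kappa(w^n)\le L$, and that points $z_n\in R_{w^n}$ converge to $z\in J$. Then $w$ is attached to $z$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which, for each $j$, the part of $R_{w^n}$ after its $j$-th edge has a Hausdorff limit $K_j$. Then $K:=\bigcap_jK_j$ is a subcontinuum of $J$ containing $A_w$ and $z$. By a diagonal choice, $K$ is itself a Hausdorff limit of subpaths of the $R_{w^n}$.

Each such subpath splits into at most $L+1$ pieces, each of which misses $B_1$ or lies in $\overline{B_2}$. To see this, take each piece in turn as long as possible; every piece but the last then contains a crossing. So $K$ is a union of at most $L+1$ proper subcontinua, and is nowhere dense in $J$.
\end{proof}

\head{Weights.}
For $\eta>0$ and $M\ge0$, let $\Phi_{\eta,M}(w)$ be the least number of consecutive pieces into which $R_w$ can be divided so that all lifts of order at least $M$ of each piece have diameter at most $\eta$. Put $\Phi_\eta:=\Phi_{\eta,0}$. These weights are finite on finite words, and do not increase when $w$ is replaced by an initial part of it. Lifting a subdivision gives
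\begin{equation}\label{eq:sub}
\begin{aligned}
\Phi_{\eta,M}(vw)&\le\Phi_{\eta,M}(v)+\Phi_{\eta,M}(w),\\
\Phi_\eta(vw)&\le\Phi_\eta(v)+\Phi_{\eta,M}(w)\qquad\text{if }|v|\ge M.
\end{aligned}
\end{equation}

Fix $\eta_0>0$ with $4\eta_0<\dist(\overline{B_1},\partial B_2)$. Fix $M_0$ so that pullbacks of $\overline{B_2}$ of order at least $M_0$ have diameter at most $\eta_0$. In a subdivision realizing $\Phi_{\eta_0}(w)$, each crossing contains two consecutive whole pieces. After a lift of order at least $M_0$, these two can be merged. Hence
\begin{equation}\label{eq:loss}
\Phi_{\eta_0}(vw)\le\Phi_{\eta_0}(v)+\Phi_{\eta_0}(w)-\kappa(w)\qquad\text{if }|v|\ge M_0.
\end{equation}

\begin{claim}\label{cl:unbounded}
The weight $\Phi_{\eta_0}$ is unbounded on finite words.
\end{claim}

\begin{proof}
Otherwise $\kappa$ is bounded. Consider the pairs $(w,z)$, with $w$ infinite and $z\in J$, which are limits of pairs $(w^n,z_n)$ with $w^n$ finite and $z_n\in R_{w^n}$. They form a compact set, in which every $w$ and every $z\in J$ occurs. By Lemmas \ref{lem:limit} and \ref{lem:sep}, $z\mapsto\theta(w)$ is a well-defined map of $J$ onto $\bT$ which is constant on composants. Its graph is closed, so it is continuous. This is absurd, since composants are dense.
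\end{proof}

\begin{claim}\label{cl:periodic}
For all finite words $p,u$ with $u$ non-empty, and all $\eta>0$, we have $\Phi_\eta(pu^\infty)<\infty$.
\end{claim}

\begin{proof}
Since edges shrink, each point of $A_{u^\infty}$ is fixed by $f^{|u|}$. So this continuum is a point. It follows that the branch of every eventually periodic word converges.

There are finitely many non-periodic words of the form $a\,\sigma^j(u^\infty)$ with $a$ a letter. By Lemma \ref{lem:sep}, their branches converge to points outside $Z$. All pullbacks of small enough neighborhoods of these points have diameter at most $\eta$.

Let $\beta$ be the part of $R_{u^\infty}$ after its $t$-th edge. A lift of $\beta$ is a terminal part of some $R_{vu^\infty}$. If $vu^\infty$ is periodic, the lift is a tail, beyond the $t$-th edge, of one of finitely many convergent branches. If not, consider the longest periodic terminal part of $vu^\infty$. The lift is then a lift of a tail, beyond the $t$-th edge, of one of the branches in the previous paragraph. So for large $t$ all lifts of $\beta$ have diameter at most $\eta$. Thus $\Phi_\eta(u^\infty)<\infty$, and \eqref{eq:sub} completes the proof.
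\end{proof}

\head{Extremal words.}
Fix an integer $\ell\ge1$, and let $Y_\ell$ be the open $1/\ell$-neighborhood of $Z$ (empty if $Z$ is). The part of the closure of the tree outside $Y_\ell$ is compact, and each of its points has a neighborhood in which paths have uniformly shrinking lifts. So there are $\eta\in(0,\eta_0]$ and $M$ such that, for each path of diameter at most $2\eta$ in the tree outside $Y_\ell$, all lifts of order at least $M$ have diameter at most $\eta$. Merging pieces in pairs, we find that
\begin{equation}\label{eq:half}
\Phi_{\eta,M}(w)\le\tfrac12\Phi_\eta(w)+1\qquad\text{if }R_w\cap Y_\ell=\emptyset.
\end{equation}
By Claim \ref{cl:periodic}, we can choose $c\in(0,1)$ with $2c\,\Phi_\eta(pu^\infty)\le1$ whenever $|p|,|u|\le\ell$. Define
\[
W_\ell:=\Phi_{\eta_0}+c\,\Phi_\eta+c\,\Phi_{\eta,M}.
\]
Its first term will control crossings, and the other two will force closeness to $Z$.

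\begin{claim}\label{cl:extremal}
There is a finite word $w^\ell$, of length at least $\ell$, with the following property. If $w^\ell=vw$, $|v|\ge M_0$ and $W_\ell(v)\le\ell$, then $\kappa(w)\le W_\ell(v)$ and $R_w$ meets $Y_\ell$.
\end{claim}

\begin{proof}
Write $W=W_\ell$, and note that $W\le3\Phi_\eta$. Let $C_\ell$ be the maximum of $\Phi_\eta$ on words of length $M$. For $|w|\ge M$, \eqref{eq:sub} gives
\[
\Phi_{\eta_0}(w)+2c\,\Phi_\eta(w)\le W(\sigma^Mw)+3C_\ell.
\]
If $R_w$ misses $Y_\ell$, this and \eqref{eq:half} yield
\begin{equation}\label{eq:gain}
W(w)+\tfrac c6W(w)\le W(\sigma^Mw)+3C_\ell+1.
\end{equation}

Let $H$ be the maximum of $W$ on words of length at most $n$, attained at $w^\ell$. By Claim \ref{cl:unbounded}, $H\to\infty$ as $n\to\infty$. Fix $n$ so large that $c(H-\ell)/6>\ell+3C_\ell+1$, and that all words with $W\ge H-\ell$ have length at least $\max(M,\ell)$. If $|w|\le n$ and $W(w)\ge H-\ell$, then \eqref{eq:gain} is false, because $W(\sigma^Mw)\le H$. So for such $w$ the branch $R_w$ meets $Y_\ell$.

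Now let $w^\ell=vw$ be as in the statement. By \eqref{eq:sub} and \eqref{eq:loss},
\[
H\le W(v)+W(w)-\kappa(w).
\]
Since $W(w)\le H$, we get $\kappa(w)\le W(v)$. We also get $W(w)\ge H-\ell$, so $R_w$ meets $Y_\ell$.
\end{proof}

\head{The end of the proof.}
We let $\ell\to\infty$, and first record a consequence of Claim \ref{cl:extremal}.

\begin{claim}\label{cl:last}
Along a sequence $\ell\to\infty$, suppose that $w^\ell=v^\ell y^\ell$, where $|v^\ell|\ge M_0$ and all the $v^\ell$ are initial parts of one word $pu^\infty$. Then every limit of the $y^\ell$ is an infinite periodic word.
\end{claim}

\begin{proof}
For large $\ell$, the choice of $c$ gives $W_\ell(v^\ell)\le\Phi_{\eta_0}(pu^\infty)+1$. This bound is finite and independent of $\ell$. By Claim \ref{cl:extremal}, $\kappa(y^\ell)$ is bounded and $R_{y^\ell}$ comes within $1/\ell$ of $Z$. In particular $|y^\ell|\to\infty$. By Lemma \ref{lem:limit}, any limit of the $y^\ell$ is attached to a point of $Z$. By Lemma \ref{lem:sep}, it is periodic.
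\end{proof}

Pass to a subsequence along which the $w^\ell$ converge and share their first $M_0$ letters, which form a word $p$. Claim \ref{cl:last} with $v^\ell=p$ shows that the limit is $pu^\infty$ for some $u$. So we can write
\[
w^\ell=p\,u^{t_\ell}\,y^\ell,
\]
where $t_\ell\to\infty$ and $y^\ell$ does not begin with $u$. Pass to a further subsequence along which $y^\ell$ converges to a word $y$. Then $y$ does not begin with $u$.

For each $t\ge0$, Claim \ref{cl:last} with $v^\ell=pu^{t_\ell-t}$ shows that $u^ty$ is an infinite periodic word. Each of these words is shifted onto $y$, so all of them lie in the finite shift orbit of $y$. Two of them therefore coincide, which forces $y=u^\infty$. This contradiction shows that (\ref{i:bur}) implies (\ref{i:inv}), and Theorem \ref{th:main} is proved. \qed

\end{document}
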